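# The exact minimax risk for change-point and free-knot spline signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, including its leading constant, for estimating a piecewise polynomial or spline with $m$ unknown knots from $n$ Gaussian observations. The result covers every fixed degree, every order of smoothness at the knots, and all $1\le m=o(n)$. For piecewise polynomials the risk is asymptotic to $2\sigma^2\lfloor m/2\rfloor\log(n/m)$ if $m\ge2$, and to $2\sigma^2\log\log n$ if $m=1$. For monotone step functions, convex piecewise linear functions and their higher-order analogues it is asymptotic to $2\sigma^2m\log\log(n/m)$. A single empirical Bayes estimator attains all these constants, in an oracle inequality with leading constant one. For step functions with a fixed number $m\ge2$ of jumps, jump-penalized least squares loses a factor of at least two for every value of its penalty.

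## 1. Introduction

We observe $Y=\theta+\sigma Z$, where $Z\sim N(0,I_n)$ and $\sigma$ is known. Vectors are viewed as functions on $[n]=\{1,\dots,n\}$. The minimax risk of $\Theta\subset\mathbb R^n$ is
$$R(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta-\theta\|^2 .$$

Fix a degree $d\ge0$ and write $y_+^e=y^e1\{y>0\}$. For $1\le r\le d+1$ and $1\le m<n$, let $\mathcal S_{r,m}$ consist of the vectors
$$f(x)=p(x)+\sum_{t\in\mathcal T}\ \sum_{e=d-r+1}^{d}c_{t,e}(x-t)_+^e,\qquad \deg p\le d,\quad \mathcal T\subset[n-1],\quad|\mathcal T|\le m. \tag{1}$$
These are the $C^{d-r}$ splines of degree $d$ with at most $m$ free knots. The class $\mathcal S_{d+1,m}$ contains all piecewise polynomials with at most $m$ breaks. For $d=0$ it is the multiple change-point model.

The *$d$-monotone* class $\mathcal S_m^\uparrow\subset\mathcal S_{1,m}$ is defined by requiring $c_{t,d}\ge0$. It consists of nondecreasing step functions when $d=0$ and convex piecewise linear functions when $d=1$.

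To each class we attach
$$\kappa=\begin{cases}\lfloor (d+1)/r\rfloor+1&\text{for }\mathcal S_{r,m},\\ \infty&\text{for }\mathcal S^\uparrow_m,\end{cases}\qquad q=\lfloor m/\kappa\rfloor,\qquad L=\log(16n/m),$$
and
$$(\ell,\psi)=\begin{cases}(L,\ 2qL)&\text{if }q\ge1,\\ (\log L,\ 2m\log L)&\text{if }q=0.\end{cases}$$
Constants $c,C>0$ depend only on $d$ and may change from line to line. Note that $\ell>1$ and $cm\ell\le\psi\le2m\ell$.

### Previous results

For $s$-sparse vectors the exact answer, $2\sigma^2s\log(n/s)$, is classical [DJHS], and it can be attained adaptively [ABDJ]. For the classes above, to our knowledge, only orders of magnitude were known.

- Model selection gives $R\le C\sigma^2mL$ [BM]. Trend filtering has related bounds under spacing conditions [GLCS].
- Liu, Martin and Shen [LMS] constructed a data-centred prior for $\mathcal S_{d+1,m}$. Their posterior and posterior mean achieve the order $m\log n$ adaptively.
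- Gao, Han and Zhang [GHZ] proved $R\asymp\sigma^2m\ell$ for $d=0$, with and without monotonicity. They asked whether their oracle inequalities for monotone signals can hold with leading constant one. Such inequalities were known with the larger remainder $mL$ [BT, Be].
- Shen, Han and Han [SHH] found the threshold $\kappa$ and proved $R\asymp\sigma^2m\ell$ for every $\mathcal S_{r,m}$. For $\mathcal S^\uparrow_m$ they proved the upper bound for all $d$, and a lower bound with the matching dependence on $m$ for $d\le1$.
- Exponential weighting [LB] gives the explicit bound $(4+o(1))\sigma^2mL$ as $n/m\to\infty$.

### New results

**Theorem 1 (exact minimax risk).** For each class $\Theta=\mathcal S_{r,m}$ or $\mathcal S^\uparrow_m$,
$$\psi-Cm\sqrt{\ell\log(2\ell)}\ \le\ R(\Theta)/\sigma^2\ \le\ \psi+Cm\log^2(2\ell).$$
In particular $R(\Theta)\sim\sigma^2\psi$ whenever $n/m\to\infty$, whether $m$ is bounded or not.

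| Class | Asymptotic value of $R/\sigma^2$ |
|---|---|
| Piecewise polynomials, $m=1$ | $2\log\log n$ |
| Piecewise polynomials, $m\ge2$ | $2\lfloor m/2\rfloor\log(n/m)$ |
| $C^2$ cubic splines, $m\le4$ | $2m\log\log n$ |
| $C^2$ cubic splines, $m\ge5$ | $2\lfloor m/5\rfloor\log(n/m)$ |
| $d$-monotone splines, any $d$ | $2m\log\log(n/m)$ |

The phase transition of [SHH] is thus the first step of a staircase: the risk rises by $2\sigma^2\log n$ at every $\kappa$-th knot. For $d\ge2$ the last row also supplies the missing dependence on $m$ in the lower bound.

In the notation of [SHH], $k=m+1$, $d_0=d-r$ and $k_0=\kappa$. They require knots of unconstrained splines to be at least $d+1$ apart. Our lower bounds respect this spacing, so Theorem 1 holds under either convention.

**Theorem 2 (oracle inequality, adaptation, computation).**

(a) For each class $\Theta$ there is an estimator such that, for all $\theta\in\mathbb R^n$,
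$$\mathbb E_\theta\|\hat\theta-\theta\|^2\le \operatorname{dist}^2(\theta,\Theta)+\sigma^2\{\psi+Cm\log^2(2\ell)\}.$$

(b) There are a sequence $\delta_n\to0$ and one estimator, depending only on $n,d,\sigma$, such that for all $\theta\in\mathbb R^n$ and all classes $\Theta$ of degree $d$ simultaneously,
$$\mathbb E_\theta\|\hat\theta-\theta\|^2\le \operatorname{dist}^2(\theta,\Theta)+\sigma^2\psi\,\{1+C\ell^{-1}\log^2(2\ell)+\delta_n\}.$$
Its risk at every polynomial of degree at most $d$ is at most $\sigma^2(d+1+\delta_n)$.

(c) For the classes $\mathcal S_{r,m}$ and fixed $d$, the bounds in (a) and (b) are attained by randomized estimators using a number of real operations polynomial in $n$.

For Gaussian noise, this answers the question of [GHZ] for their $m\log\log(16n/m)$ bound, with an asymptotically optimal remainder.

Standard procedures do not attain these constants. Let $J(u)$ be the number of jumps of $u$.

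**Theorem 3.** Let $d=0$, fix $m\ge2$, and put
$$\operatorname{ratio}(\hat\theta)=\liminf_{n\to\infty}\ \sup_{\theta\in\mathcal S_{1,m}}\mathbb E_\theta\|\hat\theta-\theta\|^2/R(\mathcal S_{1,m}).$$

(a) For every deterministic sequence $\tau_n\ge0$, any minimizer of $\|Y-u\|^2+\tau_nJ(u)$ has ratio at least $2$.

(b) The posterior mean of [LMS], with fixed hyperparameters $\alpha\in(0,1)$ and $\lambda,v>0$, has ratio at least $2(1+\lambda)/\alpha$.

### Method

The upper bound has two parts. Section 2 shows that choosing among $e^H$ low-dimensional local models costs $2\sigma^2H$ to first order, even under misspecification. Section 3 shows that, relative to a pilot estimate, only every $\kappa$-th knot must be located exactly. Each other knot needs only its distance from an already specified point, to modest relative accuracy.

Several ingredients are borrowed. The data-centred Gaussian prior follows [LMS], and splitting Gaussian data by added noise is standard [N]. Averaging posterior means is the progressive mixture idea [YB, Ca]. The identity behind Lemma 4 is known from predictive and mismatched estimation [GLX, V]. Moving from the pilot towards the oracle is the idea of Audibert's star algorithm [A]. That fewer than $\kappa$ knots cannot form a localized bump is the insight of [SHH].

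By scaling, we take $\sigma=1$ from now on.

## 2. A general upper bound

Write $P_V$ for the orthogonal projection onto a subspace $V$. In this section $C_0$ denotes absolute constants.

**Definition.** An *$(H,K)$-system for $\Theta$ at a point $g$* is a sequence $\mathcal M_0,\mathcal M_1,\dots$ of finite lists of linear subspaces with two properties.

1. We have $\log|\mathcal M_j|\le H+K(j+1)$, and $\dim V\le K(j+1)$ for all $V\in\mathcal M_j$.
2. For every $f\in\Theta$ there are nested spaces $V_0\subset V_1\subset\cdots$, with $V_j\in\mathcal M_j$, such that $\operatorname{dist}(f-g,V_j)\le2^{-j}\|f-g\|$.

Let $X_t=tY+B^\circ_t$ for $0\le t\le1$, where $B^\circ$ is an independent standard Brownian bridge in $\mathbb R^n$. Then $X_t-t\theta$ is a standard Brownian motion. We may build estimators from $X$, since taking the conditional expectation given $Y$ removes the randomization without increasing the risk.

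**Lemma 4.** Let $U_t=t\theta+B_t$ for $0\le t\le T$, with $B$ a standard Brownian motion. Let the prior $\Pi$ be finitely supported, or a countable mixture of laws $N(g,sP_V)$ with common $g$ and $s$. Let $b_t$ be the posterior mean given $U_t$. For every probability measure $\nu$ with a finite second moment,
$$\frac1T\int_0^T\mathbb E\|b_t-\theta\|^2dt\le\int\|u-\theta\|^2\nu(du)+\frac2T\,\mathrm{KL}(\nu\|\Pi).$$
By convexity, the right side also bounds the risk of $T^{-1}\int_0^Tb_t\,dt$.

*Proof.* Put
$$M_t=\int\exp\{\langle u-\theta,B_t\rangle-t\|u-\theta\|^2/2\}\,\Pi(du).$$
The integrand is the likelihood ratio of $u$ to $\theta$, so Itô's formula gives $dM_t=M_t\langle b_t-\theta,dB_t\rangle$. For our priors, $b_t$ grows at most linearly in $U_t$. The stochastic integral in $\log M_T$ therefore has mean zero, and
$$-\mathbb E\log M_T=\tfrac12\int_0^T\mathbb E\|b_t-\theta\|^2dt.$$
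By Jensen's inequality,
$$-\log M_T\le \mathrm{KL}(\nu\|\Pi)+\int\{T\|u-\theta\|^2/2-\langle u-\theta,B_T\rangle\}\,\nu(du).$$
Take expectations. ∎

**Lemma 5.** (a) Let $P_j$ be the projections onto nested spaces $V_0\subset V_1\subset\cdots$, and suppose $\|h-P_jh\|\le2^{-j}\|h\|$ for all $j$. For every $\xi\in\mathbb R^n$ and integer $i\ge0$,
$$\langle\xi,h\rangle^2\le(1+4^{1-i})\|h\|^2\sum_{j\ge i}2^{i-j-1}\|P_j\xi\|^2 .$$

(b) Suppose $\Gamma$ has an $(H,K)$-system at $f$. Then
$$W=\sup_{g\in\Gamma\setminus\{f\}}\frac{|\langle Z,g-f\rangle|}{\|g-f\|}$$
satisfies $\mathbb EW^2\le C_0(H+K)$.

*Proof.* (a) Let $D_i=P_i$ and $D_j=P_j-P_{j-1}$ for $j>i$. Since $h=\sum_jD_jh$, the Cauchy–Schwarz inequality gives
$$\langle\xi,h\rangle^2\le\Big(\sum_{j\ge i}2^{i-j}\|D_j\xi\|^2\Big)\Big(\sum_{j\ge i}2^{j-i}\|D_jh\|^2\Big).$$
The first factor equals $\sum_{j\ge i}2^{i-j-1}\|P_j\xi\|^2$. For $j>i$ we have $\|D_jh\|\le2^{1-j}\|h\|$, so the second factor is at most $(1+4^{1-i})\|h\|^2$.

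(b) Part (a) with $i=0$ gives $W^2\le5\sum_j2^{-j-1}\max_{V\in\mathcal M_j}\|P_VZ\|^2$. Since $\mathbb Ee^{\|P_VZ\|^2/4}=2^{\dim V/2}$, the $j$th maximum has mean at most $4\log|\mathcal M_j|+2K(j+1)$. Sum over $j$. ∎

**Theorem 6.** Let $\Theta\subset\Gamma\subset\mathbb R^n$ be closed and nonempty. Let $K,\ell\ge1$ and $0\le H\le K\ell$. Suppose that $\Theta$ has an $(H,K)$-system at every $g\in\Gamma$, chosen measurably in $g$, and that $\Gamma$ has a $(K\ell,K)$-system at every $f\in\Theta$. Then there is an estimator such that, for all $\theta\in\mathbb R^n$,
$$\mathbb E_\theta\|\hat\theta-\theta\|^2\le\operatorname{dist}^2(\theta,\Theta)+2H+C_0K\log^2(2\ell).$$

**The estimator.** Put $\varepsilon=1/(2\ell)$, $T=1-\varepsilon$ and $s=\varepsilon^{-2}$.

1. Let the pilot $g$ be a point of $\Gamma$ nearest to $X_\varepsilon/\varepsilon$. Let $(\mathcal M_j)$ be the system for $\Theta$ at $g$.
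2. Define a prior $\Pi$ as follows. Draw $j\ge0$ with probability $2^{-j-1}$, draw $V$ uniformly from $\mathcal M_j$, and draw $u\sim N(g,sP_V)$.
3. Let $b_t$ be the posterior mean given $U_t=X_{\varepsilon+t}-X_\varepsilon$. Output $\hat\theta=T^{-1}\int_0^Tb_t\,dt$.

*Proof.* Let $f$ be a point of $\Theta$ nearest to $\theta$. Put $\xi=\theta-g$ and $\gamma=Ts/(1+Ts)$. Let $\mathcal R$ denote the conditional risk given $X_\varepsilon$, which is independent of $U$.

*Step 1: one model.* For $V\in\mathcal M_j$, apply Lemma 4 with $\nu=N(g+\gamma P_V\xi,(\gamma/T)P_V)$. The formula for Gaussian relative entropy gives
$$\int\|u-\theta\|^2d\nu+\frac2T\mathrm{KL}\big(\nu\,\|\,N(g,sP_V)\big)=\|\xi\|^2-\gamma\|P_V\xi\|^2+\frac{\dim V}T\log(1+Ts).$$
Replacing $N(g,sP_V)$ by $\Pi$ increases the relative entropy by at most $\log(2^{j+1}|\mathcal M_j|)$. Also, $2H/T\le2H+4\varepsilon H\le2H+2K$. Hence
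$$\mathcal R\le\|\xi\|^2-\gamma\|P_V\xi\|^2+2H+C_0K(j+1)\log(2\ell). \tag{2}$$

*Step 2: averaging over resolutions.* Take the nested spaces $V_j$ for $f$, with projections $P_j$, and set $i=\lceil\log_4s\rceil$. Average (2) over $j\ge i$ with the probability weights $2^{i-j-1}$. Writing $A=\sum_{j\ge i}2^{i-j-1}\|P_j\xi\|^2$, we obtain
$$\mathcal R\le\|\xi\|^2-\gamma A+2H+C_0K\log^2(2\ell).$$

Let $h$ be any scalar multiple of $f-g$. Lemma 5(a), together with $\gamma^{-1}\le1+2/s$ and $s\ge4$, gives
$$2\langle\xi,h\rangle\le\gamma A+\gamma^{-1}(1+4/s)\|h\|^2\le\gamma A+(1+8/s)\|h\|^2.$$
Therefore
$$\mathcal R\le\|\theta-g-h\|^2+8\|h\|^2/s+2H+C_0K\log^2(2\ell). \tag{3}$$

*Step 3: choosing $h$.* Write $X_\varepsilon/\varepsilon=\theta+\varepsilon^{-1/2}Z'$, where $Z'\sim N(0,I_n)$. Define $W$ as in Lemma 5(b), with $Z'$ in place of $Z$. Put $w=2\varepsilon^{-1/2}W$ and $D=\|f-g\|$. Since $f\in\Gamma$, the definition of $g$ implies
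$$\|\theta-g\|^2\le\|\theta-f\|^2+wD.$$

If $D\le w$, take $h=f-g$. Otherwise take $h=a(f-g)$ with $a=w/D$. In that case
$$\begin{aligned}\|\theta-g-h\|^2&=(1-a)\|\theta-g\|^2+a\|\theta-f\|^2-a(1-a)D^2\\&\le\|\theta-f\|^2+(1-a)(wD-aD^2)=\|\theta-f\|^2.\end{aligned}$$
In both cases $\|\theta-g-h\|\le\operatorname{dist}(\theta,\Theta)$ and $\|h\|\le w$. By Lemma 5(b),
$$\mathbb E\|h\|^2/s\le4\varepsilon\,\mathbb EW^2\le C_0K.$$
Taking expectations in (3) completes the proof. ∎

## 3. The local geometry of splines

**Proposition 7.** Let $\Theta$ be $\mathcal S_{r,m}$ or $\mathcal S_m^\uparrow$, and let $g\in\mathcal S_{d+1,m}$. Then $\Theta$ has a $(qL+m\log L,\ Cm)$-system at $g$. The system depends on $g$ only through a set $A_0$ of at most $m$ breaks of $g$.

### 3.1 The models

Let $Q\subset[n-1]\setminus A_0$ with $|Q|\le q$. The points of $A_0\cup Q\cup\{0,n\}$ divide $[n]$ into at most $2m+1$ *blocks* $(a,b]$. The *depth* of $x\in(a,b]$ is
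$$\rho(x)=\min(x-a,\ b+1-x).$$

Split each block into its left half, where $x-a\le b+1-x$, and its right half. A *shell of scale $i\ge0$* consists of the points of one half with $2^i\le\rho(x)<2^{i+1}$.

Split each shell into *cells of level $j$* according to the value of $\lfloor4^j2^{-i}\rho(x)\rfloor$. A shell contains at most $4^j$ such cells. Each is an interval of at most $\max(1,2^i4^{-j})$ points. The partitions into cells are nested as $j$ increases.

Let $\mathcal C$ be a set of at most $m$ cells of level $j$. Cut $[n]$ at the block boundaries, and at both ends of every cell of level at most $j$ that contains a member of $\mathcal C$. Let $V(Q,j,\mathcal C)$ be the space of vectors that are polynomial of degree at most $d$ on each resulting interval. Let $\mathcal M_j$ list these spaces over all $(Q,\mathcal C)$.

Each space has dimension at most $Cm(j+1)$. To count the spaces, first note that the number of choices of $Q$ is $1$ if $q=0$, and otherwise at most $(en/q)^q\le e^{qL+m}$.

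If there are $p\le2m+1$ blocks, concavity of the logarithm bounds the number of shells by $2p\{1+\log_2(n/p)\}\le CmL$. Hence there are at most $C4^jmL$ cells of level $j$. Using $\sum_{i\le m}\binom Ni\le(eN/m)^m$ for $N\ge m$, there are at most $(C4^jL)^m$ choices of $\mathcal C$. Thus
$$\log|\mathcal M_j|\le qL+m\log L+Cm(j+1). \tag{4}$$

### 3.2 An interior estimate

Fix $f\in\Theta$ with knots $t_1<t_2<\cdots$. Put $h=f-g$ and choose
$$Q=\{t_\kappa,t_{2\kappa},\dots\}\setminus A_0,$$
with $Q=\emptyset$ in the $d$-monotone case.

On a block $(a,b]$, the vector $g$ is a polynomial. So $h$ agrees there with a function $F$ of a real variable of the form (1). In the unconstrained case, $F$ has at most $\kappa-1$ knots in $(a,b)$. In the $d$-monotone case, all divided differences of $F$ of order $d+1$ are nonnegative, since this holds for each $(\cdot-t)_+^d$.

**Lemma 8.** For every $x\in[n]$, with $\rho=\rho(x)$,
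$$h(x)^2\le\frac C\rho\sum_{y\in\mathbb Z,\ |y-x|\le\rho/2}h(y)^2 .$$

*Proof.* The sum stays inside the block of $x$ and includes the term $y=x$. We may therefore assume that $\rho$ exceeds a large constant. Then $I=[x-\rho/2,x+\rho/2]\subset(a,b)$. Let $E^2$ be the sum divided by $\rho$.

Any subinterval of $I$ of length at least $c\rho$ contains an integer at which $|F|\le CE$. By subdividing it, we find $d+1$ such integers, mutually separated by a constant multiple of $\rho$. Lagrange's formula shows that the polynomial interpolating $F$ at $d+1$ such separated points is bounded by $CE$ on $I$.

*The $d$-monotone case.* If $p$ interpolates $F$ at $y_0,\dots,y_d$, then
$$F(x)-p(x)=F[y_0,\dots,y_d,x]\prod_l(x-y_l).$$
Choosing all the points to the left of $x$ gives $F(x)\ge-CE$. Choosing exactly one of them to the right gives $F(x)\le CE$.

*The unconstrained case.* The left and right halves of $I$ contain knot-free open intervals $I_-$ and $I_+$ of length at least $\rho/(2\kappa)$. On them $F$ equals polynomials $p_-$ and $p_+$, which are bounded by $CE$ on $I$. Rescale $I$ to $[-1,1]$.

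Consider the knots between $I_-$ and $I_+$. By (1), there is a linear combination $\Lambda$ of derivatives of orders $0,\dots,r-1$, evaluated at these knots, such that
$$p_+(y)-p_-(y)=\Lambda[(y-\cdot)^d],\qquad F(y)-p_-(y)=\Lambda[(y-\cdot)_+^d].$$
The first identity holds for all $y$. The second holds for every non-knot $y$ in the convex hull of $I_-\cup I_+$.

The functions $(y-\cdot)^d$, for $d+1$ fixed distinct values $y\in[-1,1]$, form a basis of the polynomials of degree at most $d$. The first identity therefore gives
$$|\Lambda P|\le CE\sup_{[-1,1]}|P|\qquad\text{whenever }\deg P\le d.$$

Let $P_y$ be the Hermite interpolant of $(y-\cdot)_+^d$ at the same knots, each with multiplicity $r$. There are at most $(\kappa-1)r\le d+1$ interpolation conditions, so $\deg P_y\le d$.

The divided differences of $(y-\cdot)_+^d$ of order at most $d$ are bounded by $C$, however close the knots are. For $d=0$ this is clear. For $d\ge1$ it holds because the derivatives of order less than $d$ are bounded and Lipschitz on $[-1,1]$, uniformly in $y$. Newton's interpolation formula now gives $\sup_{[-1,1]}|P_y|\le C$. Hence
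$$|F(y)-p_-(y)|=|\Lambda P_y|\le CE .$$
Let $y$ increase to the image of $x$, and use the left continuity of $F$. ∎

### 3.3 Proof of Proposition 7

Let $\mathcal C_j$ be the set of level-$j$ cells that contain a knot of $f$, and put $V_j=V(Q,j,\mathcal C_j)$. These spaces are nested.

Define $v_j$ to equal $h$ outside the cells of $\mathcal C_j$. On each cell of $\mathcal C_j$, let $v_j$ equal the value of $h$ at the first point of the cell. Every other interval defining $V_j$ lies in a block and contains no knot of $f$, so $h$ is polynomial on it. Thus $v_j\in V_j$.

On each block, $h$ consists of at most $C$ monotone runs. In the unconstrained case this holds because $h$ has at most $\kappa$ polynomial pieces there. In the $d$-monotone case its differences of order $d+1$ are nonnegative, so its first differences change sign at most $d$ times. The total variation of $h$ on a shell $S$ is consequently at most $C\max_S|h|$.

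Let $S$ have scale $i$, and let $S^*$ be the set of points of its block with depth in $[2^{i-1},2^{i+2})$. Singleton cells contribute no error. On the other cells we bound the error by the oscillation of $h$, and then apply Lemma 8:
$$\sum_{x\in S}(h-v_j)(x)^2\le 2^i4^{-j}\cdot C\max_Sh^2\le C4^{-j}\sum_{y\in S^*}h(y)^2 .$$
Each point belongs to at most six sets $S^*$. Summing over shells gives $\|h-v_j\|^2\le C4^{-j}\|h\|^2$.

Discard a number of initial levels depending only on $d$, and renumber the rest. This removes the constant $C$ from the last bound and preserves the form of (4). ∎

## 4. Proof of Theorem 2

**(a)** Apply Theorem 6 with $H=qL+m\log L$ and $K=Cm$. Take $\Gamma=\Theta$ if $q=0$, and $\Gamma=\mathcal S_{d+1,m}$ if $q\ge1$. These sets are closed, being finite unions of polyhedral cones.

Proposition 7 supplies both required systems, and in each the entropy parameter is at most $2m\ell$. Finally, $2H=\psi$ if $q=0$, and $2H=\psi+2m\log\ell$ if $q\ge1$. This proves (a), and with it the upper bound in Theorem 1.

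**(b)** Put $\eta=\frac12(\log\log16n)^{-1/2}$. The vector $X_{1-\eta}/(1-\eta)$ has mean $\theta$ and noise variance $1/(1-\eta)$. From it, compute the estimator in (a) for every class, and also the least squares polynomial.

Give the polynomial the weight $1-\eta^2$. Give each of the $d+2$ estimators with $m$ knots the weight $\eta^2/\{(d+2)m(m+1)\}$. The weights sum to at most one, so normalizing only increases them.

Apply Lemma 4 conditionally, with this finite prior and the remaining increments of $X$, so that $T=\eta$. Taking $\nu$ to be a point mass shows that the resulting risk is at most the risk of any candidate plus $(2/\eta)\log(1/\text{weight})$.

For the polynomial, this extra term is at most $4\eta$. For the other candidates it is at most $C\eta^{-1}\log(1/\eta)\log(m+1)$. Treating $m\le\sqrt n$ and $m>\sqrt n$ separately shows that $\log(m+1)\le C\eta^2m\ell$. So (b) holds with $\delta_n=C\eta\log(1/\eta)$.

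**(c)** Lemma 4 allows each time average to be replaced by $b_t$ at one uniformly random time. Only polynomially many values of $X$ are then needed.

If $q\ge1$, the pilot is an optimal segmentation, computed by the usual dynamic program. If $q=0$, then $m\le d+1$, and we enumerate all knot sets.

Put $z=U_t-tg$. The posterior weight of a model $V$ is proportional to its prior weight times
$$(1+ts)^{-\dim V/2}\exp\Big\{\frac{s\|P_Vz\|^2}{2(1+ts)}\Big\},$$
and its posterior mean is $g+\frac s{1+ts}P_Vz$. The displayed factor is a product over the intervals defining $V$.

For fixed $j$, scan $(Q,\mathcal C)$ from left to right. Keep as the state the current block, its last selected cell if any, and the numbers of points of $Q$ and of cells used so far. Because cells are nested, two consecutive states determine all the cuts between them.

The sum over models is therefore a weighted sum over paths in an acyclic graph of polynomial size. Forward–backward recursion gives $|\mathcal M_j|$, the normalizing constant, and the posterior probability of every interval. These determine $b_t$. Beyond $O(\log n)$ levels all cells are singletons and the lists coincide, so those levels can be merged. In (b), omit the $d$-monotone candidates. ∎

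## 5. The lower bound in Theorem 1

We use the classical sparse lower bound [DJHS], in a form that allows nearly orthogonal vectors.

**Lemma 9.** Let $u_{k,i}$, for $k\le p$ and $i\le M$, be unit vectors whose Gram matrix $G$ satisfies $\|G-I\|_{\rm op}\le\delta\le1/2$. Suppose that for every $\mu>0$ there is $\theta_0$ such that $\theta_0+\mu\sum_ku_{k,i_k}\in\Theta$ for all choices of $i_1,\dots,i_p$. If $M$ exceeds an absolute constant, then
$$R(\Theta)\ge(1-2\delta)\,p\,\big\{2\log M-C\sqrt{\log M\,\log\log M}\big\}.$$

*Proof.* First consider one observation $\mu e_I+Z$ in $\mathbb R^M$, with $I$ uniform. Put $a=\sqrt{2\log M}$ and $\mu=a-\sqrt{2\log a}-2$. Gaussian tail bounds give
$$\mathbb P(Z_I>\sqrt{2\log a})\le1/a,\qquad \mathbb P\Big(\max_{i\ne I}Z_i\le a-1\Big)\le\exp(-ce^a/a)\le1/a.$$
Outside these two events, the posterior probability of the true index is at most
$$\exp\{\mu(\mu+Z_I-\max_{i\ne I}Z_i)\}\le e^{-\mu}.$$
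The Bayes risk is thus at least $\mu^2(1-e^{-\mu})^2(1-2/a)\ge a^2-Ca\sqrt{\log a}$. For $p$ independent copies, the Bayes risks add.

Now write $\theta=\theta_0+\sum\beta_{k,i}u_{k,i}$. We may project any estimator onto this affine space, after which its loss is at least $(1-\delta)\|\hat\beta-\beta\|^2$. A sufficient statistic has law $N(\beta,G^{-1})$. It can be simulated from $N(\beta,(1+\delta)^{-1}I)$ by adding noise. Rescaling the preceding bound proves the claim, because $(1-\delta)/(1+\delta)\ge1-2\delta$. ∎

We may assume that $\ell$ exceeds a large constant. Otherwise the lower bound in Theorem 1 is trivial for large $C$.

**The case $q\ge1$.** Consider (1) with $p=0$ and knots $l(d+1)$, for $1\le l\le\kappa$. There are $\kappa r\ge d+2$ coefficients. Vanishing to the right of the last knot imposes $d+1$ linear conditions. So there is a nonzero compactly supported spline with these knots. It is nonzero as a vector, since each piece contains $d+1$ integers.

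Its translates by multiples of $w=(\kappa+1)(d+1)$ have disjoint supports. Normalize them, and form $q$ groups of size $M=\lfloor n/(wq)\rfloor$. A sum with one translate from each group has $q\kappa\le m$ knots. Since $|\log M-L|\le C$, Lemma 9 with $\delta=0$ gives
$$R(\Theta)\ge2qL-Cm\sqrt{L\log L}.$$

**The case $q=0$.** Every class with $m$ knots contains $\mathcal S_m^\uparrow$, so it suffices to treat that class. Here $\ell=\log L$. Set
$$b=\lceil m/\ell\rceil,\qquad N=\lfloor n/b\rfloor,\qquad B=\lceil\ell^2\rceil,\qquad M=\lfloor L/\ell^2\rfloor.$$

Take $b$ consecutive blocks of length $N$, the last one ending at $n$. In each block except the last, with right endpoint $z$, place *auxiliary knots* at $z-l(d+1)$ for $0\le l\le d$. The number of knots still available is
$$p=m-(b-1)(d+1)\ge m\{1-(d+1)/\ell\}.$$

For a block ending at $z$, and $i\ge1$ with $B^i\le N/2$, define
$$\phi_i(x)=(x-z+B^i)_+^d-\sum_{l=0}^dc_l\,(x-z+l(d+1))_+^d.$$
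Choose the $c_l$ so that $\phi_i(x)=0$ for $x>z$. In the last block, omit the sum.

The polynomials $(y+l(d+1))^d$, for $0\le l\le d$, form a fixed basis. Hence the $c_l$ exist and satisfy $|c_l|\le CB^{id}$. It follows that $\phi_i$ is supported on $(z-B^i,z]$, with
$$|\phi_i|\le CB^{id},\qquad\|\phi_i\|^2\ge cB^{i(2d+1)}.$$
For the second bound, use the left half of the support, where the auxiliary terms vanish.

The normalized vectors satisfy $|u_i|\le CB^{-i/2}$. Therefore $|\langle u_i,u_j\rangle|\le CB^{-|i-j|/2}$ within a block. Vectors from different blocks are orthogonal. Bounding row sums gives $\|G-I\|_{\rm op}\le C/\ell$.

Each block has at least $cL/\log\ell\ge M\lceil\ell\rceil$ admissible values of $i$. Since $b\lceil\ell\rceil\ge p$, we can form $p$ disjoint groups of $M$ vectors.

Given $\mu$, let $\theta_0$ be a large positive multiple of the sum of $(x-t)_+^d$ over all auxiliary knots $t$. Every signal in Lemma 9 then has nonnegative knot coefficients and at most $m$ knots. Since $\log M=\ell-O(\log\ell)$, we obtain
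$$R(\Theta)\ge2m\ell-Cm\sqrt{\ell\log\ell}.$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Here $q=\lfloor m/2\rfloor$, $L\sim\log n$ and $R\sim2qL$. Constants may now depend on all fixed parameters. Fix a small $\eta>0$ and a large integer $\omega$. At the end we let $\eta\to0$ and $\omega\to\infty$.

By the law of the iterated logarithm, uniformly over intervals $I$ with one prescribed endpoint,
$$\Big(\sum_{x\in I}Z_x\Big)^2=|I|\,O_P(\log L). \tag{5}$$
Call $e(I)=|I|^{-1}(\sum_{x\in I}Y_x)^2$ the *energy* of $I$.

The *spike signal* equals $\mu$ at $x_i=i\lfloor n/(q+1)\rfloor$ for $1\le i\le q$, and zero elsewhere. We will take $\mu^2\asymp L$. Suppose a partition puts $x_i$ in a segment $I$ of length at most $\omega$, with neighbouring segments $I_-$ and $I_+$. Uniformly over such partitions,
$$e(I_-)+e(I)+e(I_+)\le\mu^2+o_P(L). \tag{6}$$
Indeed, (5) controls the noise, and a neighbour that contains another spike has length at least $cn$.

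**(a)** A minimizer has the form $\hat\theta=PY$, where $P$ averages over its constant segments. Passing to subsequences, it suffices to consider two cases.

*Case 1: $\tau_n\ge(2-\eta)L$.* Use the spike signal with $\mu^2=(4-3\eta)L$. Suppose the segment containing $x_i$ has length at most $\omega$. Setting $\hat\theta$ to zero on that segment and its two neighbours removes at least two jumps. By (6), with probability tending to one it increases the residual sum of squares by less than $2\tau_n$. This contradicts optimality.

So, with probability tending to one, $\hat\theta$ is constant on $\omega$ consecutive points containing each spike. Its loss is then at least $q\mu^2(1-1/\omega)$, as required.

*Case 2: $\tau_n<(2-\eta)L$.* Put
$$N=\lfloor n/(2m)\rfloor,\qquad c_i=(2i-1)N,\qquad w=\lfloor n/L^2\rfloor,\qquad a=w^{-1/2}.$$
Use the staircase $\theta(x)=a\sum_{i\le m}1\{x>c_i\}$. Let $y_i$ maximize $Z$ on $(c_i,c_i+w]$, so that $Z_{y_i}^2=(2+o_P(1))L$.

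We show that the loss is at least $(2-o_P(1))mL$. We may work on the event that it is at most $2mL$. Then $|\hat\theta-\theta|\le a/4$ at all but $O(Lw)=o(N)$ points. Consequently $\hat\theta$ has a jump inside each zone $(c_i-N,c_i+N]$.

Suppose that some zone contains exactly one jump. Its two fitted levels are within $a/4$ of the true levels, and the jump is within $O(Lw)$ of $c_i$. Move the jump to $y_i$. This increases the squared distance to $\theta$ by at most $w(5a/4)^2<2$. By (5), it changes the inner product with $Z$ by $O_P(\sqrt{L\log L})$.

Now reset the value at $y_i$ to $Y_{y_i}$. The two operations together add at most one jump and reduce the residual sum of squares by at least $(2-o_P(1))L$. This contradicts optimality. Hence $J(\hat\theta)\ge2m$, except on an event of vanishing probability.

Applying the same two operations to every jump of $\theta$ produces a vector $u$ with $J(u)\le2m$. By optimality,
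$$\|Y-\hat\theta\|^2\le\|Y-u\|^2=\|Z\|^2-(2+o_P(1))mL.$$
With $h=\theta-P\theta$, expanding the squares gives
$$\|\hat\theta-\theta\|^2=\|Z\|^2-\|Y-\hat\theta\|^2+2\|h\|^2+2\langle Z,h\rangle.$$

The vector $P\theta$ is nondecreasing and takes at most $2m+1$ values, so it lies in $\mathcal S^\uparrow_{2m}$. Proposition 7 and Lemma 5(b) give $|\langle Z,h\rangle|\le W\|h\|$ with $\mathbb EW^2=O(\log L)$. The last two terms therefore sum to at least $-W^2/2=-o_P(L)$. Since $m\ge2q$, part (a) follows.

**(b)** The posterior of [LMS] gives a partition with $b$ segments a probability proportional to
$$\binom{n-1}{b-1}^{-1}n^{-\lambda(b-1)}(1+\alpha v)^{-b/2}\exp\Big\{\frac\alpha2\sum_Ie(I)\Big\}.$$
Given the partition, the posterior mean averages $Y$ on each segment. Their Theorem 3 states that the expected posterior probability of $b>C'b^\star$ tends to zero for $C'>1+1/\lambda$, where $b^\star$ is the true number of segments. We may therefore restrict to bounded $b$.

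Use the spike signal with $\mu^2=(4+4\lambda-\eta)L/\alpha$. If $x_i$ lies in a segment of length at most $\omega$, merge that segment with both neighbours. By (6), this multiplies the posterior probability by at least
$$c\,n^{2+2\lambda}\exp\{-\alpha\mu^2/2-o_P(L)\}=n^{\eta/2-o_P(1)}.$$
At most $\omega^2$ partitions merge to the same one. So the posterior probability that $x_i$ lies in such a short segment tends to zero.

Averages of $Z$ over intervals containing $x_i$ are uniformly $O_P(1)$, by the strong law of large numbers. The posterior mean at $x_i$ is therefore at most $\mu/\omega+o_P(\mu)$. The loss is at least $q\mu^2\{(1-1/\omega)^2-o_P(1)\}$, which proves (b). ∎

## 7. Images, and the scope of the results

Liu, Martin and Shen end by asking for a prior for piecewise constant signals on a two-dimensional lattice. For periodic boundary conditions, Theorem 6 provides one that yields the exact minimax constant.

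**Corollary 10.** Let $\Theta$ consist of the signals on the torus $(\mathbb Z/N\mathbb Z)^2$ that change value across at most $m$ edges. Put $n=N^2$. If $m\ge4$ and $n/m\to\infty$, then
$$R(\Theta)\sim2\sigma^2\lfloor m/4\rfloor\log(n/m).$$

*Proof.* Put $q=\lfloor m/4\rfloor$. Every $q$-sparse vector lies in $\Theta$, so Lemma 9 gives the lower bound.

For the upper bound, consider the duals of the edges across which a signal changes. No dual vertex has degree one, because the value cannot change exactly once around a face. Each component thus contains a cycle and has at least four edges. There are at most $q$ components.

Encode each component by a root and a closed walk that traverses each of its edges twice. This shows that there are at most $(en/q)^qC^m$ possible edge sets. So $\Theta$ is a union of at most $e^{qL+Cm}$ subspaces $V$, each of dimension at most $m+1$.

At every level, use the list of spaces $V+\operatorname{span}(g)$. This is a $(qL,Cm)$-system at $g$. Apply Theorem 6 with $\Gamma=\Theta$ and $\ell=L$. ∎

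All our results assume Gaussian noise of known variance and a fixed degree. The estimators are averages over models, so they need not belong to $\Theta$. The second-order terms in Theorem 1 do not match, and we leave their exact order open.
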